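\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Multiple zeta values of fixed height]{On the linear relations among multiple zeta and zeta-star values of fixed height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
\begin{quote}
\noindent{\bf Abstract.} We show that the generating function of the multiple zeta values of height $s$ is a Jordan polynomial. The resulting linear relations contain the duality formula, and are strictly stronger for every $s\geqslant 2$. For motivic values we prove that they are asymptotically complete. As the weight grows, the proportion of linearly independent multiple zeta values of height $s$ tends to an explicit rational number $c_s$, with $c_1=1/2$ and $c_2=5/12$. For multiple zeta-star values the proportion tends to $1$, so they satisfy no duality formula.

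\noindent{\bf 2020MSC}: 11M32, 17C05, 33C70
\end{quote}
}

\section{Introduction}

An index is a sequence $\bk=(k_1,\ldots,k_r)$ of positive integers with $k_r\geqslant 2$. Its weight $\wt(\bk)$ is the sum of the entries, its depth $\dep(\bk)$ is $r$, and its height is the number of entries larger than $1$. The multiple zeta value and the multiple zeta-star value of $\bk$ are
$$\zeta(\bk)=\sum_{0<m_1<\cdots<m_r}\frac{1}{m_1^{k_1}\cdots m_r^{k_r}},\qquad
\zeta^\star(\bk)=\sum_{0<m_1\leqslant\cdots\leqslant m_r}\frac{1}{m_1^{k_1}\cdots m_r^{k_r}}.$$
An index of height $s$ is uniquely of the form
\begin{equation}\label{Eq:index}
\bk=(\{1\}^{a_1-1},b_1+1,\ldots,\{1\}^{a_s-1},b_s+1),\qquad a_i,b_i\geqslant 1.
\end{equation}
So there are $N(k,s)=\binom{k-1}{2s-1}$ indices of weight $k$ and height $s$.

Two classical results respect the height. The duality formula says that $\zeta(\bk)$ is unchanged when $(a_1,b_1,\ldots,a_s,b_s)$ is reversed. By Ohno and Zagier \cite{ohno-zagier}, the sum of all $\zeta(\bk)$ with given weight, depth and height is a polynomial in Riemann zeta values. Kaneko and Ohno \cite{kaneko-ohno} looked for a duality of zeta-star values. They conjectured one for the corresponding sums, valid modulo polynomials in Riemann zeta values, and proved it in height one. Li \cite{li} proved the conjecture from the hypergeometric generating function of Aoki, Kombu and Ohno \cite{ako}.

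Behind this work lie two questions about the individual values. Which relations other than duality hold among multiple zeta values of a fixed height? And do zeta-star values satisfy any exact duality? Since almost nothing is known about linear independence of the real numbers, one asks these questions for the motivic values of \cite{brown}. The analogous problem for the depth is the subject of the Broadhurst--Kreimer conjecture \cite{bk}. It was recently proved that the associator relations, or equivalently the confluence relations, give all motivic relations (\cite{openai}, \cite{willwacher}, \cite{hirose}). These relations mix all heights, and they do not show how many values of one height are independent.

In this paper we answer both questions to leading order in the weight, for every height. We find a family of relations beyond duality, which to our knowledge is new. We then show that it accounts for all relations among the zeta and zeta-star values of weight $k$ and height $s$, up to a space of dimension $O(N(k,s)/k)$. As in \cite{li}, the method rests on generating functions of hypergeometric type, but we keep a separate variable for every $a_i$ and $b_i$.

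Section 2 contains the statements and some corollaries. In Section 3 we write the generating functions as Mellin integrals and study their functional equations. The theorems are proved in Section 4.

\section{Statement of the main results}

\subsection{Main theorems}

Throughout, $n=2s+1$. For $\ell=(\ell_1,\ldots,\ell_n)$ put $L_j=\ell_1+\cdots+\ell_j$. For a permutation $\pi\in S_n$ put $\ell_\pi=(\ell_{\pi(1)},\ldots,\ell_{\pi(n)})$, and for a set $B$ put $\ell(B)=\sum_{i\in B}\ell_i$. We use the same notation for other vectors. Near the origin of the hyperplane $L_n=0$ define
\begin{align*}
F_s(\ell)&=\sum(-1)^{\dep(\bk)}\zeta(\bk)\,L_1^{a_1-1}L_2^{b_1-1}\cdots L_{2s-1}^{a_s-1}L_{2s}^{b_s-1},\\
F_s^\star(\ell)&=\sum(-1)^{\wt(\bk)}\zeta^\star(\bk)\,L_1^{a_1-1}L_2^{b_1-1}\cdots L_{2s-1}^{a_s-1}L_{2s}^{b_s-1},
\end{align*}
where the sums run over the indices \eqref{Eq:index}. We put $F_0=F_0^\star=1$.

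Let $\xi_1,\xi_2,\ldots$ be noncommuting letters, called odd or even according to their subscripts, and write $\{a,b,c\}=abc+cba$. Let $J^+$ and $J^-$ be the smallest subspaces of $\Q\langle\xi_1,\xi_2,\ldots\rangle$ such that $J^+$ contains the odd letters, $J^-$ contains the even letters, and $\{J^\pm,J^\mp,J^\pm\}\subset J^\pm$. This is the free special Jordan pair (see \cite{loos} for the terminology). Let $W_s\cong S_{s+1}\times S_s$ be the group of permutations in $S_n$ which preserve parity. Put
$$w_\pi=\xi_{\pi(1)}\cdots\xi_{\pi(n)},\qquad J_s=J^+\cap\bigoplus_{\pi\in W_s}\Q w_\pi,\qquad c_s=\frac{\dim J_s}{s!\,(s+1)!}.$$

\begin{thm}\label{Thm:Jordan}
For every $s\geqslant1$, all Taylor coefficients of
$$\sum_{\pi\in W_s}F_s(\ell_\pi)\,w_\pi$$
lie in $\R\otimes J_s$. The resulting $\Q$-linear relations among multiple zeta values also hold for motivic multiple zeta values.
\end{thm}

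We call these the Jordan relations. Let $V_{k,s}$ and $V^\star_{k,s}$ be the $\Q$-vector spaces spanned by the motivic multiple zeta values, respectively zeta-star values, of weight $k$ and height $s$.

\begin{thm}\label{Thm:main}
Fix $s\geqslant 1$. As $k\to\infty$, we have
\begin{align*}
\dim V_{k,s}&=c_s\,N(k,s)+O(k^{2s-2}),\\
\dim V^\star_{k,s}&=N(k,s)+O(k^{2s-2}),\\
\dim (V_{k,s}\cap V^\star_{k,s})&=O(k^{2s-2}).
\end{align*}
The Jordan relations span a subspace of codimension $O(k^{2s-2})$ in the space of all linear relations among these $2N(k,s)$ values.
\end{thm}

\subsection{Some remarks}

Every element of $J_s$ is invariant under reversal of words. Hence Theorem \ref{Thm:Jordan} gives $F_s(\ell_n,\ldots,\ell_1)=F_s(\ell_1,\ldots,\ell_n)$, which is the duality formula. The proof of Lemma \ref{Lem:rational} shows that $J_s$ is spanned by elements which are symmetric in two odd letters. This gives a relation which is easy to state.

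\begin{cor}\label{Cor:sign}
For every $s\geqslant 1$ we have $\sum_{\pi\in W_s}\operatorname{sgn}(\pi)F_s(\ell_\pi)=0$.
\end{cor}

The constants satisfy
$$c_1=\frac12,\qquad c_2=\frac5{12},\qquad \frac1{s+1}\leqslant c_s<\frac12\quad(s\geqslant2).$$
Indeed, for $s=2$ the reversible elements have the basis $[abc]=a\xi_2b\xi_4c+c\xi_4b\xi_2a$, where $abc$ runs over the six orderings of $\xi_1,\xi_3,\xi_5$. The space $J_2$ is spanned by the sums $[abc]+[bac]$ and $[abc]+[acb]$, so it has dimension $5$. Thus in height two the Jordan relations are duality and Corollary \ref{Cor:sign}. For $s\geqslant3$, replace all letters except four odd ones by $1$. This turns $J_s$ into ordinary Jordan polynomials, whereas $abcd+dcba$ is not one \cite{cohn}. So $c_s<1/2$. The lower bound for $c_s$ is proved in Section \ref{Sub:equations}.

For zeta-star values, Theorem \ref{Thm:main} has the following consequence.

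\begin{cor}
Fix $s\geqslant 1$. After $O(k^{2s-2})$ of them are omitted, the motivic multiple zeta-star values of weight $k$ and height $s$ are linearly independent modulo all zeta values of height at most $s$ and all zeta-star values of height less than $s$. In particular, only $O(k^{2s-2})$ of them are proportional to another one.
\end{cor}

So a duality for zeta-star values needs correction terms, as in the theorem of Kaneko, Ohno and Li.

We should say what is not proved. The upper bounds in Theorem \ref{Thm:main} hold for the real numbers, but the lower bounds transfer to them only under the period conjecture. We do not determine the exact dimensions, or a closed formula for $c_s$. We also do not know whether the Jordan relations follow from the regularized double shuffle relations of \cite{ikz}. This is open already for duality (see \cite{km}).

\section{Results about Mellin integrals}

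\subsection{Two integral formulas}

Let $\Phi\in\R\langle\langle e_0,e_1\rangle\rangle$ be the generating series of regularized iterated integrals from $0$ to $1$. Here $e_0$ and $e_1$ stand for $dt/t$ and $dt/(t-1)$, and words are read from $0$ to $1$. The coefficient of $e_1^{a_1}e_0^{b_1}\cdots e_1^{a_s}e_0^{b_s}$ is $(-1)^{\dep(\bk)}\zeta(\bk)$. For any series $f$ and any odd $n$ put
$$\widehat f(v_0,\ldots,v_n)=\sum_{m_0,\ldots,m_n\geqslant1}\bigl(\text{coefficient of }e_0^{m_0}e_1^{m_1}e_0^{m_2}\cdots e_1^{m_n}\text{ in }e_0fe_1\bigr)\prod_{i=0}^nv_i^{m_i-1}.$$
We always put $\ell_i=v_i-v_{i-1}$. Then $\widehat\Phi(v)=F_s(\ell)$ when $v_0=v_n=0$.

Let $\Sigma_n$ be the simplex $\tau_i>0$, $\tau_1+\cdots+\tau_n=1$, with measure $d\tau=d\tau_1\cdots d\tau_{n-1}$. For a function $f$ on it put
$$M[f](\ell)=\int_{\Sigma_n}f(\tau)\prod_{i=1}^n\frac{\tau_i^{-\ell_i}}{\Gamma(1-\ell_i)}\,d\tau .$$
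With $t_j=\tau_1+\cdots+\tau_j$ and $t'_j=\tau_j+\cdots+\tau_n$, define
\begin{align*}
f_s(\tau)&=\frac{(-1)^s}{(1-t_1)\,t_2\,(1-t_3)\,t_4\cdots(1-t_{2s-1})\,t_{2s}},\\
f_s^\star(\tau)&=\int_0^\infty\frac{du}{(u+1)^2\,t'_2\,(u+t'_3)\,t'_4\cdots t'_{2s}\,(u+t'_{2s+1})}.
\end{align*}

\begin{lem}\label{Lem:integral}
Near $v=0$ we have
\begin{equation}\label{Eq:integral}
\widehat\Phi(v_0,\ldots,v_n)=\Gamma(1+v_0)\Gamma(1-v_n)\,M[f_s](\ell).
\end{equation}
Near the origin of the hyperplane $L_n=0$ we have $F_s=M[f_s]$ and $F_s^\star=M[f_s^\star]$. The integrals converge absolutely when the real parts of the $\ell_i$ are small.
\end{lem}

Up to gamma factors, \eqref{Eq:integral} depends only on the differences of the $v_i$. This is the familiar effect of the Euler transformation, or middle convolution \cite{katz}. Hirose and Sato found a similar translation invariance for their iterated beta integrals.

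\begin{proof}
It suffices to treat small real parameters. All terms below are then positive, so sums and integrals may be interchanged. For $s=0$, equation \eqref{Eq:integral} is the classical formula $\widehat\Phi(v_0,v_1)=\Gamma(1+v_0)\Gamma(1-v_1)/\Gamma(1+v_0-v_1)$ (see \cite{drinfeld}).

Let $s\geqslant1$. Summation over $m_0$ and $m_n$ inserts $t^{v_0}$ at the first integration variable and $(1-t)^{-v_n}$ at the last one. Expanding the iterated integrals in power series, we get
$$\widehat\Phi(v)=(-1)^s\sum_m\beta_m\int_0^1(1-t)^{-v_n}\,d(t^{m+v_0})=(-1)^s\Gamma(1-v_n)\sum_m\beta_m\frac{\Gamma(m+1+v_0)}{\Gamma(m+1-L_n)},$$
where
$$\beta_m=\sum_{0=m_0<\cdots<m_s=m}\ \prod_{i=1}^s\frac{1}{(m_i+v_0)(m_i+v_0-v_{2i})}\prod_{m_{i-1}<r<m_i}\Bigl(1-\frac{v_{2i-1}}{r+v_0}\Bigr).$$
On the other hand, put
$$R_jh(t)=\int_0^t\frac{(t-u)^{-\ell_j}}{\Gamma(1-\ell_j)}h(u)\,du,\qquad h_{j,m}(t)=\frac{\Gamma(m+1+v_0)}{\Gamma(m+1-L_j)}\,t^{m-L_j}.$$
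The beta integral gives
\begin{align*}
R_{j+1}\Bigl(\frac{h_{j,m'}}{1-t}\Bigr)&=\sum_{m>m'}\frac{h_{j+1,m}}{m+v_0}\prod_{m'<r<m}\Bigl(1-\frac{v_j}{r+v_0}\Bigr),&
R_{j+1}\Bigl(\frac{h_{j,m}}{t}\Bigr)&=\frac{h_{j+1,m}}{m+v_0-v_j}.
\end{align*}
Start from $h_{1,0}$, apply these two operations alternately for $j=1,\ldots,2s$, and put $t=1$. As an integral, the result is $(-1)^s\Gamma(1+v_0)M[f_s]$. As a series, it is $\sum_m\beta_mh_{n,m}(1)$. This proves \eqref{Eq:integral}.

For the zeta-star values, the definition gives
$$F_s^\star(\ell)=\sum_{1=m_0\leqslant m_1\leqslant\cdots\leqslant m_s}\ \prod_{i=1}^s\frac1{m_i(m_i+L_{2i})}\prod_{r=m_{i-1}}^{m_i}\frac{r}{r+L_{2i-1}}.$$
For $t>1$ we now put
$$R_jh(t)=\int_t^\infty\frac{(u-t)^{-\ell_j}}{\Gamma(1-\ell_j)}h(u)\,du,\qquad h_{j,m}(t)=\frac{\Gamma(m+L_j)}{\Gamma(m)}\,t^{-m-L_j}.$$
Then $R_1(t^{-2})=h_{1,1}$, and
$$R_{j+1}\Bigl(\frac{h_{j,m'}}{t-1}\Bigr)=\sum_{m\geqslant m'}\frac{h_{j+1,m}}{m}\prod_{r=m'}^m\frac r{r+L_j},\qquad R_{j+1}\Bigl(\frac{h_{j,m}}t\Bigr)=\frac{h_{j+1,m}}{m+L_j}.$$
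Since $h_{n,m}(1)=1$ for $L_n=0$, the same procedure yields
$$F_s^\star(\ell)=\int_{\R_{>0}^n}\frac{d\tau_1\cdots d\tau_n}{(1+t'_1)^2\,t'_2\,(1+t'_3)\cdots t'_{2s}\,(1+t'_{2s+1})}\prod_{i=1}^n\frac{\tau_i^{-\ell_i}}{\Gamma(1-\ell_i)}.$$
Replacing $\tau$ by $\tau/u$ with $\tau\in\Sigma_n$ and $u>0$, we obtain $M[f_s^\star]$.
\end{proof}

\subsection{A rational function}

For $\pi\in S_n$ consider the function
$$\rho_\pi(\omega)=\prod_{j=1}^{n-1}\frac1{\omega_{\pi(1)}+\cdots+\omega_{\pi(j)}}$$
on the hyperplane $\omega_1+\cdots+\omega_n=0$. Let $\varepsilon=(1,-1,1,\ldots,-1,1)$. Then
\begin{equation}\label{Eq:f-rho}
f_s(\tau_\pi)=\rho_\pi(\varepsilon-\tau)\qquad(\pi\in W_s).
\end{equation}

\begin{lem}\label{Lem:rational}
The values of $\Theta(\omega)=\sum_{\pi\in W_s}\rho_\pi(\omega)w_\pi$ on this hyperplane span $\R\otimes J_s$. In particular, the functions $\rho_\pi$ with $\pi\in W_s$ span a space of dimension $\dim J_s$.
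\end{lem}

\begin{proof}
By a tree we mean a rooted non-planar binary tree whose leaves carry odd letters and whose inner vertices carry even letters. For a leaf $T$, let $\mu(T)$ be its letter. If $T$ has root $\xi_z$ and branches $T',T''$, put $\mu(T)=\{\mu(T'),\xi_z,\mu(T'')\}$. The identity
$$\{a,\{y,x,y'\},b\}=\{\{x,y,a\},y',b\}+\{a,y',\{x,y,b\}\}-\{x,y,\{a,y',b\}\}$$
lowers the degree of the middle argument. By induction, the elements $\mu(T)$ therefore span $J^+$. So $J_s$ is spanned by the $\mu(T)$ for trees which carry each of $\xi_1,\ldots,\xi_n$ once.

For a vertex $x$, let $T_x$ be the set of subscripts occurring in the subtree with root $x$. Put $\rho_T=\prod_{x\neq\text{root}}\omega(T_x)^{-1}$. We shall show that on the hyperplane
\begin{equation}\label{Eq:trees}
\Theta(\omega)=(-1)^s\sum_T\rho_T(\omega)\mu(T),
\end{equation}
and that the $\rho_T$ are linearly independent there. This will prove the lemma.

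Treat the $\omega_i$ as independent variables for a moment, and work modulo words with a repeated letter. Let $\partial$ be the derivation with $\partial\xi_i=\omega_i\xi_i$. Let $X$ and $Y$ be the sums of the odd and of the even letters among $\xi_1,\ldots,\xi_n$. Give each word $\xi_{i_1}\cdots\xi_{i_p}$ which begins with an odd letter and alternates in parity the coefficient $\prod_{j=1}^p(\omega_{i_1}+\cdots+\omega_{i_j})^{-1}$. Let $P$ be the sum of these terms with $p\geqslant0$ even, and $Q$ the sum with $p$ odd. Then $\partial P=QY$ and $\partial Q=PX$. So $Z=P^{-1}Q$ satisfies the Riccati equation
$$\partial Z=X-ZYZ.$$
Solving it recursively, we find that the part of $Z$ of degree $n$ is the right-hand side of \eqref{Eq:trees} divided by $\omega_1+\cdots+\omega_n$. The part of $Q$ of degree $n$ is $\Theta/(\omega_1+\cdots+\omega_n)$. Finally, $Q-Z=(P-1)Z$ has no pole along the hyperplane. This proves \eqref{Eq:trees}.

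We prove the independence by induction on $s$. Suppose that $\sum\lambda_T\rho_T=0$ is a nontrivial relation. Among the sets $T_x$ with $\lambda_T\neq0$ and $x\neq$ root, choose one of maximal size, say $A$. Every $T_x$ has one more odd than even element, so none is the complement $A^c$. Hence $\rho_T$ has a pole along $\omega(A)=0$ only if $A$ is one of its sets $T_x$. If $\lambda_T\ne0$, maximality then shows that $T$ consists of a root $\xi_z$, a branch $T'$ on $A$, and a branch $T''$ on $A^c\setminus\{z\}$. The residue of $\rho_T$ is $-\rho_{T'}\rho_{T''}/\omega_z$.

Fix a $z$ which occurs, and take a second residue along $\omega_z=0$. A tree with another root has no pole there, because neither $\{z\}$ nor $A^c\setminus\{z\}$ is one of its sets. We obtain a nontrivial relation among the products $\rho_{T'}\rho_{T''}$ on the product of the hyperplanes $\omega(A)=0$ and $\omega(A^c\setminus\{z\})=0$. This contradicts the induction hypothesis.
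\end{proof}

By \eqref{Eq:f-rho} and Lemma \ref{Lem:rational}, for all small real $\ell$, without the condition $L_n=0$,
\begin{equation}\label{Eq:I-Jordan}
\sum_{\pi\in W_s}M[f_s](\ell_\pi)\,w_\pi=M[\Theta(\varepsilon-\tau)](\ell)\in\R\otimes J_s.
\end{equation}
Together with Lemma \ref{Lem:integral}, this proves Theorem \ref{Thm:Jordan} for the real numbers.

\subsection{Functional equations}\label{Sub:equations}

We use iterated residues, as in \cite{szenes}. Let $f(x_1,\ldots,x_{n-1})$ be a holomorphic germ at $0$ divided by a product of linear forms. For $\kappa\in S_{n-1}$, expand $f$ in the region $|x_{\kappa(1)}|\ll\cdots\ll|x_{\kappa(n-1)}|\ll1$, and let $\Res_\kappa f$ be the coefficient of $(x_1\cdots x_{n-1})^{-1}$. It vanishes on partial derivatives. The inverse of a linear form contains negative powers only of its dominant variable, that is, its largest one. This and homogeneity give two rules.
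\begin{itemize}
\item[(R1)] $\Res_\kappa f=0$ unless every variable is dominant in some factor of the denominator. In particular, $\Res_\kappa f=0$ if $f$ has fewer than $n-1$ polar hyperplanes through $0$.
\item[(R2)] If $1/f$ is a product of $n-1$ linear forms and $h$ is holomorphic, then $\Res_\kappa(hf)=h(0)\Res_\kappa f$.
\end{itemize}

Take $x_i=\omega_i$. If $\pi(n)=n$, then $\Res_\kappa\rho_\pi$ is $1$ for $\pi=\kappa$ and $0$ otherwise. So these $\rho_\pi$ are linearly independent. By Lemma \ref{Lem:rational}, this gives $\dim J_s\geqslant s!^2$, that is, $c_s\geqslant1/(s+1)$.

For general $\pi$, replace each partial sum containing $\omega_n$ by minus the complementary sum. Up to sign, $\rho_\pi$ becomes a product of two fractions of the shape $1/(y_1(y_1+y_2)\cdots)$ in disjoint sets of variables. Such a product is the sum of the fractions of the same shape over all shuffles. So every $\rho_\pi$ is a combination of those with $\pi(n)=n$, and we get a third rule.
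\begin{itemize}
\item[(R3)] A linear combination of the $\rho_\pi$ which is killed by all $\Res_\kappa$ is zero.
\end{itemize}

Let $\cP=\R[\ell_1,\ldots,\ell_n]/(L_n)$. Let $\mathcal L$ be the $\cP$-module generated by the functions $F_{s'}(\ell(B_1),\ldots,\ell(B_{2s'+1}))$, where $s'<s$ and $(B_1,\ldots,B_{2s'+1})$ is an ordered partition of $\{1,\ldots,n\}$ into sets of odd size. Define $\mathcal L^\star$ in the same way from the $F^\star_{s'}$.

\begin{prop}\label{Prop:key}
Let $s\geqslant1$, and let $q_\pi,q^\star_\pi\in\cP$ for $\pi\in S_n$.
\begin{itemize}
\item[(i)] If $\sum_\pi\bigl(q_\pi F_s(\ell_\pi)+q_\pi^\star F_s^\star(\ell_\pi)\bigr)\in\mathcal L+\mathcal L^\star$, then all $q_\pi^\star$ are zero.
\item[(ii)] If $\sum_\pi q_\pi F_s(\ell_\pi)\in\mathcal L$, then $\sum_{\pi\in W_s}q_{\nu\pi}(\ell)\rho_\pi(\omega)=0$ for every $\nu\in S_n$.
\end{itemize}
\end{prop}

\begin{proof}
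Dirichlet's integral gives
$$M[f](\ell(B_1),\ell(B_2),\ldots)=\prod_i\bigl(1-\ell(B_i)\bigr)_{|B_i|-1}\cdot M\Bigl[f(\tau(B_1),\tau(B_2),\ldots)\prod_i\tau(B_i)^{1-|B_i|}\Bigr](\ell),$$
where $(a)_m$ is the Pochhammer symbol. Apply Lemma \ref{Lem:integral} and cancel the common gamma factors. Either hypothesis then takes the form
\begin{equation}\label{Eq:Mellin}
\sum_\alpha p_\alpha(\ell)\int_{\Sigma_n}\tau^{-\ell}\,\Omega_\alpha=0,\qquad \tau^{-\ell}=\prod_i\tau_i^{-\ell_i},\quad p_\alpha\in\cP .
\end{equation}
The forms $\Omega_\alpha$ are the $f_s(\tau_\pi)d\tau$, the $f_s^\star(\tau_\pi)d\tau$, and lower forms coming from $\mathcal L$ and $\mathcal L^\star$.

The coordinates $y_i=\log(\tau_i/\tau_n)$, $i<n$, identify $\Sigma_n$ with $\R^{n-1}$, and $\tau^{-\ell}=\exp(-\sum_{i<n}\ell_iy_i)$. By analytic continuation, \eqref{Eq:Mellin} holds for all imaginary $\ell$, where the integrals are Fourier transforms of integrable functions. Regard $p_\alpha$ as a polynomial in $\ell_1,\ldots,\ell_{n-1}$, and let $\theta_i$ be the Lie derivative along $\partial/\partial y_i$. Since the Fourier transform is injective on tempered distributions,
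\begin{equation}\label{Eq:differential}
\sum_\alpha p_\alpha(\theta)\,\Omega_\alpha=0 .
\end{equation}

Suppose that \eqref{Eq:differential} holds for some rational forms $\Omega_\alpha$ on the projective space with homogeneous coordinates $\tau$, having poles on hyperplanes. The vector field $\partial/\partial y_i=\tau_i\,\partial/\partial\tau_i$ is holomorphic on this space. Fix $\ell$, and choose a branch of $\tau^{-\ell}$ near the point $\varepsilon$. It is holomorphic and nonzero there. For any top-degree form $\Omega$, the form $\tau^{-\ell}(\theta_i-\ell_i)\Omega=\theta_i(\tau^{-\ell}\Omega)$ is exact by Cartan's formula. Hence, in any affine coordinates centred at $\varepsilon$,
\begin{equation}\label{Eq:residue}
\sum_\alpha p_\alpha(\ell)\Res_\kappa(\tau^{-\ell}\Omega_\alpha)=0 .
\end{equation}
Note that a hyperplane $\tau(B)=0$ with $|B|$ odd does not pass through $\varepsilon$.

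(i) After relabelling the variables, it suffices to show that $q^\star_{\mathrm{id}}=0$. By partial fractions in $u$, each $\Omega_\alpha$ is a combination of $1$ and the functions $\log\tau(B)$, with rational forms as coefficients. Here $B$ runs over the proper nonempty subsets of $\{1,\ldots,n\}$. These functions on $\Sigma_n$ are linearly independent over the rational functions, and their derivatives are rational. So \eqref{Eq:differential}, and hence \eqref{Eq:residue}, holds with each $\Omega_\alpha$ replaced by its coefficient of $\log\tau_n$.

This coefficient is zero for the forms $f_s(\tau_\pi)d\tau$. For a lower form it has at most $2s'<n-1$ polar hyperplanes through $\varepsilon$, so its residue vanishes by (R1). For $f_s^\star(\tau_\pi)d\tau$ it is zero unless $\pi(n)=n$. For $\pi=\mathrm{id}$ it is
$$-\frac{d\tau}{(t'_1-\tau_n)^2\,t'_2\,(t'_3-\tau_n)\,t'_4\cdots t'_{2s}}.$$
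The denominator is homogeneous of degree $n$. In the chart $\tau_n=1$, $\tau_i=\varepsilon_i+x_i$, this form is therefore
$$\pm\frac{dx_1\cdots dx_{n-1}}{(x_1+\cdots+x_{n-1})^2(x_2+\cdots+x_{n-1})\cdots x_{n-1}}.$$
Take the residue in the region $|x_{n-1}|\ll\cdots\ll|x_1|$. For $\tau^{-\ell}$ times this form, it is $\pm\partial\tau^{-\ell}/\partial x_1$ at $x=0$, which is $\mp\ell_1\varepsilon^{-\ell}$.

For any $\pi$ with $\pi(n)=n$, the factors which vanish at $\varepsilon$ are among the sums $x_{\pi(j)}+\cdots+x_{\pi(n-1)}$. Every variable is dominant in one of these sums only if $\pi=\mathrm{id}$. So by (R1), equation \eqref{Eq:residue} reduces to $\ell_1q^\star_{\mathrm{id}}(\ell)=0$.

(ii) We may assume that $\nu=\mathrm{id}$. All the forms are now rational. We use the chart $\sum\tau_i=1$, with coordinates $\omega_i=\varepsilon_i-\tau_i$, $i<n$. The lower forms have zero residue by (R1). So has $f_s(\tau_\pi)d\tau$ for $\pi\notin W_s$, since one of its $n-1$ factors does not vanish at $\varepsilon$. By \eqref{Eq:f-rho} and (R2), equation \eqref{Eq:residue} becomes $\sum_{\pi\in W_s}q_\pi(\ell)\Res_\kappa\rho_\pi=0$. Now apply (R3).
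\end{proof}

\section{Proof of the main theorems}

\subsection{The motivic Galois action}

Let $\cH=\bigoplus\cH_k$ be the algebra of motivic multiple zeta values, with period map $\per:\cH\to\R$, and let $\Phi^\m$ be the motivic version of $\Phi$. We use the following standard facts. For the first two see \cite{dg} and \cite[Section 2]{brown}. For the third see \cite[Chapter 25]{andre} and \cite[Section 5]{drinfeld}.
\begin{itemize}
\item[(M1)] A prounipotent group $U$ of series $g(e_0,e_1)$ acts on $\cH$. Applying $g$ to the coefficients of $\Phi^\m$ gives $g\circ\Phi^\m$, where $g\circ f=f(e_0,ge_1g^{-1})\,g$. The graded Lie algebra of $U$ is generated by one element in each odd degree $r\geqslant3$.
\item[(M2)] There is a $U$-equivariant isomorphism $\operatorname{Spec}\cH\cong U\times\mathbb A^1$, where the coordinate on $\mathbb A^1$ is $\zeta^\m(2)$.
\item[(M3)] $U$ lies in the graded Grothendieck--Teichm\"uller group. In particular $g(e_1,e_0)=g^{-1}$ for $g\in U$. With $e_\infty=-e_0-e_1$, the Lie polynomials $\sigma$ in the Lie algebra of $U$ satisfy $\sigma(e_1,e_0)=-\sigma(e_0,e_1)$ and
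\begin{gather}
\sigma(e_0,e_1)=\sigma(e_\infty,e_1)-\sigma(e_\infty,e_0),\label{Eq:hexagon}\\
[e_0,\sigma(e_0,e_1)]+[e_\infty,\sigma(e_\infty,e_1)]=0.\label{Eq:special}
\end{gather}
\end{itemize}
The infinitesimal form of $g\circ f$ is $D_\sigma f+f\sigma$, where $D_\sigma$ is the derivation with $D_\sigma e_0=0$ and $D_\sigma e_1=[\sigma,e_1]$.

Borrowing \'Ecalle's term, we call a family of power series $A(v_0,\ldots,v_n)$, one for each odd $n$, a mould. A monomial of degree $d$ in such a series has weight $d+n-1$. A closed mould is such a family defined only for $v_0=v_n=0$, that is, on the hyperplanes $L_n=0$. Its member with $n=2s+1$ is its component of height $s$. A mould $A$ acts on moulds and on closed moulds by substitution:
$$(T_AC)(v_0,\ldots,v_n)=\sum C(v_{i_0},\ldots,v_{i_p})\prod_{j=1}^pA(v_{i_{j-1}},v_{i_{j-1}+1},\ldots,v_{i_j}).$$
The sum runs over all $0=i_0<\cdots<i_p=n$ with odd differences. We have $T_AT_{A'}=T_{T_AA'}$. If $A(0,0)=1$, then $T_A-1$ raises the weight.

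For a word $w$, one obtains $g\circ w$ as follows. In $e_0we_1$, insert $g$ wherever $e_0$ is followed by $e_1$, and $g^{-1}$ wherever $e_1$ is followed by $e_0$. Then remove the two outer letters. By (M3) it follows that
\begin{equation}\label{Eq:Ihara}
\widehat{g\circ f}=T_{\widehat g}\,\widehat f\qquad(g\in U(\R)).
\end{equation}

We say that a closed mould $A$, or a mould $A$ depending only on $\ell$, is Jordan if for every $s$ the series $\sum_{\pi\in W_s}A(\ell_\pi)w_\pi$ has coefficients in $\R\otimes J_s$.

\begin{lem}\label{Lem:substitution}
If $A$ is a Jordan mould and $C$ is a Jordan closed mould, then $T_AC$ is Jordan.
\end{lem}

\begin{proof}
The expression $\sum_\pi(T_AC)(\ell_\pi)w_\pi$ is a sum over the words $w_\pi$ cut into pieces of odd length. Group its terms by the resulting partition of $\{1,\ldots,n\}$. For a block $B$ put
$$\Xi_B=\sum A(\ell_{i_1},\ldots,\ell_{i_p})\,\xi_{i_1}\cdots\xi_{i_p},$$
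summed over the orderings of $B$ which alternate in parity. The coefficients of $\Xi_B$ lie in $\R\otimes J^+$ if $B$ has more odd than even elements, and in $\R\otimes J^-$ otherwise. Number the blocks $B_1,\ldots,B_{2s'+1}$ so that those of the first kind have odd numbers. The contribution of the partition is obtained from $\sum_{\pi\in W_{s'}}C(\ell_\pi)w_\pi$ by the substitution $\ell_i\mapsto\ell(B_i)$, $\xi_i\mapsto\Xi_{B_i}$. Such a substitution preserves $J^+$.
\end{proof}

We use the generators which Drinfeld \cite{drinfeld} obtained by comparing $\Phi(e_0,e_1)$ with $\Phi(-e_0,-e_1)$.

\begin{lem}\label{Lem:generators}
The real Lie algebra of $U$ has homogeneous generators $\sigma_3,\sigma_5,\ldots$ with
\begin{equation}\label{Eq:diagonal}
\widehat\sigma_r(v_0,v_1)=(v_1-v_0)^r+v_0^r-v_1^r,
\end{equation}
such that the operators $\mathsf S_rf=D_{\sigma_r}f+f\sigma_r$ preserve the space of Jordan closed moulds.
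\end{lem}

\begin{proof}
The series $\Phi$ and $\Phi(-e_0,-e_1)$ are real points of $\operatorname{Spec}\cH$ with the same value of $\zeta^\m(2)$. By (M2) there is a $g\in U(\R)$ with $g\circ\Phi=\Phi(-e_0,-e_1)$. Write $\overline A(v)=A(-v)$. The mould of $\Phi(-e_0,-e_1)$ is $\overline{\widehat\Phi}$.

Let $I$ be the mould formed by the $M[f_s](\ell)$. It is Jordan by \eqref{Eq:I-Jordan}, and so is $\overline I$. Let $\delta$ be the mould whose only nonzero member is $\delta(v_0,v_1)=\Gamma(1+v_0)\Gamma(1-v_1)$. Equation \eqref{Eq:integral} says that $\widehat\Phi=T_I\delta$. Hence \eqref{Eq:Ihara} gives
$$T_{\widehat g}\,T_I\,T_\delta=T_{\overline I}\,T_{\overline\delta}.$$
The operator $T_{\overline\delta}T_\delta^{-1}$ multiplies by $\prod_i\gamma(v_{i-1})/\gamma(v_i)$, where $\gamma(v)=\Gamma(1-v)/\Gamma(1+v)$. This product is $1$ when $v_0=v_n=0$. So $T_{\widehat g}=T_{\overline I}T_I^{-1}$ on closed moulds.

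The Jordan closed moulds form a complete graded subspace. By Lemma \ref{Lem:substitution} it is stable under $T_I$ and $T_{\overline I}$. Hence it is stable under $T_I^{-1}=\sum_j(1-T_I)^j$, under $\log T_{\widehat g}$, and under the homogeneous components of $\log T_{\widehat g}$. These components are the actions of the homogeneous components $\psi_r$ of the logarithm $\psi$ of $g$ in $U$. Moreover,
$$\widehat\psi(v_0,v_1)=\log\frac{\widehat\Phi(-v_0,-v_1)}{\widehat\Phi(v_0,v_1)}=\sum_{r\geqslant3\text{ odd}}\frac{2\zeta(r)}r\bigl((v_1-v_0)^r+v_0^r-v_1^r\bigr).$$
So $\sigma_r=r\psi_r/(2\zeta(r))$ satisfies \eqref{Eq:diagonal}. The Lie algebra acts on the members with $n=1$ by multiplication, so commutators act on them by zero. Thus $\sigma_r$ is not a sum of commutators, and the $\sigma_r$ generate by (M1).
\end{proof}

By (M1) there are derivations $\partial_r$ of $\cH\otimes\R$, lowering the weight by $r$, with $\partial_r\Phi^\m=\mathsf S_r\Phi^\m$. Therefore
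\begin{equation}\label{Eq:functionals}
\mathsf S_{r_p}\cdots\mathsf S_{r_1}\Phi=\varphi(\Phi^\m),\qquad\varphi=\per\circ\,\partial_{r_1}\cdots\partial_{r_p}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{Thm:Jordan}]
We have seen that the closed mould $(F_s)$ of $\Phi$ is Jordan. By Lemma \ref{Lem:generators}, every functional $\varphi$ in \eqref{Eq:functionals} kills the elements of $\cH_k$ which the Jordan relations assert to be zero. These functionals separate the points of $\cH_k$. Indeed, given a nonzero element, apply derivations $\partial_r$ to it as long as the result stays nonzero. One ends with a nonzero homogeneous invariant of $U$. By (M2) it is a multiple of a power of $\zeta^\m(2)$, so its period is not zero.
\end{proof}

\subsection{The action on the height filtration}

Let $\cA=\R\langle\langle e_0,e_1\rangle\rangle$. The operators $\mathsf S_r$ preserve $e_0\cA$ and $\cA e_1$. The quotient $\cA/(e_0\cA+\cA e_1)$ has two topological bases, formed by the words
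$$e_1^{a_1}e_0^{b_1}\cdots e_1^{a_s}e_0^{b_s}\qquad\text{and}\qquad e_1^{a_1}e_\infty^{b_1}\cdots e_1^{a_s}e_\infty^{b_s}\qquad(s\geqslant0,\ a_i,b_i\geqslant1).$$
Expand the class of $f\in\cA$ in each basis. Let $\langle f\rangle_s$ and $\langle f\rangle_s^\star$ be the generating functions of the coefficients of height $s$, with monomials $L_1^{a_1-1}\cdots L_{2s}^{b_s-1}$. Then $\langle\Phi\rangle_s=F_s$. The value $\zeta^\star(\bk)$ is the sum of the zeta values of all indices obtained from $\bk$ by adding adjacent entries. So the substitution $e_0=-e_1-e_\infty$ gives $\langle\Phi\rangle_s^\star=F_s^\star$. The same holds motivically.

\begin{lem}\label{Lem:triangular}
Put $p_r(\ell)=\ell_1^r+\cdots+\ell_n^r$. For every $f\in\cA$, the difference $\langle\mathsf S_rf\rangle_s-p_r\langle f\rangle_s$ is a $\cP$-linear combination of the series $\langle f\rangle_{s'}(\ell(B_1),\ldots,\ell(B_{2s'+1}))$, where $s'<s$ and the $B_i$ are consecutive intervals of odd size which partition $\{1,\ldots,n\}$. The same holds with $\langle\ \rangle^\star$ in place of $\langle\ \rangle$.
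\end{lem}

\begin{proof}
By \eqref{Eq:Ihara}, we have
\begin{equation}\label{Eq:insert}
\widehat{\mathsf S_rf}(v)=\sum_{\substack{0\leqslant i<j\leqslant n\\ j-i\text{ odd}}}\widehat\sigma_r(v_i,\ldots,v_j)\,\widehat f(v_0,\ldots,v_i,v_j,\ldots,v_n).
\end{equation}
For $v_0=v_n=0$, the terms with $j=i+1$ add up to $p_r\langle f\rangle_s$ by \eqref{Eq:diagonal}. The other terms have the stated form.

For the second basis, write $\mathsf S_rw=D'w+\sigma_rw$ with $D'=D_{\sigma_r}-\operatorname{ad}\sigma_r$. We have $D'e_1=0$, and $D'e_\infty=[e_\infty,\sigma_r(e_\infty,e_1)]$ by \eqref{Eq:special}. So $D'$ makes the same insertions as before, with $e_\infty$ in place of $e_0$, except at the beginning of the word. It produces the terms of \eqref{Eq:insert} with $i\geqslant1$. Those with $j=i+1$ again give the factor $p_r$, because $\widehat\sigma_r(0,v_1)=0$.

It remains to consider $\sigma_rw$. Expand $\sigma_r(e_0,e_1)$ in the letters $e_1,e_\infty$ by \eqref{Eq:hexagon}. The terms which are linear in $e_\infty$ cancel, since $r-1$ is even. So every word contains $e_\infty$ at least twice. Modulo $e_0\cA$, an initial $e_\infty$ may be replaced by $-e_1$. Thus $\sigma_r$ is congruent to a combination of words which begin with $e_1$ and contain $e_\infty$. Prefixing such a word to $w$ gives either zero or a basis word of larger height. In the generating function this gives a term of the shape in \eqref{Eq:insert} with $i=0$ and $j\geqslant3$, with a monomial in place of $\widehat\sigma_r$.
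\end{proof}

\subsection{Proof of Theorem \ref{Thm:main}}

Put $d=k-2s$. The part $\cP_d$ of $\cP$ of degree $d$ has dimension $N(k,s)$. A permutation other than the identity does not act as a scalar on the hyperplane $L_n=0$. By Molien's formula, its trace on $\cP_d$ is therefore $O(d^{2s-2})$. So for any subgroup $G\subset S_n$ and any finite-dimensional representation $E$ of $G$,
\begin{equation}\label{Eq:Molien}
\dim(\cP_d\otimes E)^G=\frac{\dim E}{|G|}\,N(k,s)+O(k^{2s-2}).
\end{equation}

\emph{The upper bound.} The map $f\mapsto\sum_{\pi\in W_s}f(\ell_\pi)w_\pi$ identifies the solutions $f\in\cP_d$ of the Jordan relations with $(\cP_d\otimes J_s)^{W_s}$. By \eqref{Eq:Molien}, the Jordan relations have rank $(1-c_s)N(k,s)+O(k^{2s-2})$. Theorem \ref{Thm:Jordan} then gives $\dim V_{k,s}\leqslant c_sN(k,s)+O(k^{2s-2})$. Trivially $\dim V_{k,s}^\star\leqslant N(k,s)$. Hence all assertions of the theorem follow from the inequality
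\begin{equation}\label{Eq:lower}
\dim(V_{k,s}+V_{k,s}^\star)\geqslant(1+c_s)N(k,s)+O(k^{2s-2}).
\end{equation}

\emph{Construction of functionals.} The left-hand side of \eqref{Eq:lower} is the dimension of the space $\mathcal M_d\subset\cP_d\oplus\cP_d$ formed by the degree $d$ parts of the pairs
$$\bigl(\langle\varphi(\Phi^\m)\rangle_s,\ \langle\varphi(\Phi^\m)\rangle^\star_s\bigr),\qquad\varphi:\cH\to\R\text{ linear}.$$
By \eqref{Eq:functionals}, any noncommutative polynomial in the $\mathsf S_r$ applied to $\Phi$ is of the form $\varphi(\Phi^\m)$.

Let $\Delta=\prod_{i<j}(\ell_i+\ell_j)$, a nonzero element of $\cP$. By a theorem of Pragacz \cite[Theorem 2.11]{pragacz}, a symmetric polynomial is a polynomial in the odd power sums if its value at $\ell_1=t$, $\ell_2=-t$ does not depend on $t$. Since $p_1=0$ in $\cP$, this gives
\begin{equation}\label{Eq:Pragacz}
\Delta\,\cP^{S_n}\subset\R[p_3,p_5,\ldots].
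\end{equation}

Write $\Delta$ as a polynomial in $p_3,p_5,\ldots$. Let $\mathsf E$ be the same polynomial in $\mathsf S_3,\mathsf S_5,\ldots$, with the factors in any order. By Lemma \ref{Lem:triangular}, $\mathsf E$ is triangular with respect to the height in both bases. Its diagonal entry in height $s$ is $\Delta$. In height $s'<s$ the diagonal entry is $\Delta(\ell_1,\ldots,\ell_{2s'+1},0,\ldots,0)$, which vanishes because there are at least two zeros. Hence $\mathsf E^s\Phi$ has no component of height less than $s$ in either basis. Its components of height $s$ satisfy
\begin{equation}\label{Eq:G}
G\in\Delta^sF_s+\mathcal L,\qquad G^\star\in\Delta^sF_s^\star+\mathcal L^\star .
\end{equation}

Applying further operators $\mathsf S_r$ to $\mathsf E^s\Phi$ just multiplies $(G,G^\star)$ by the $p_r$. Let $\mathcal N\subset\cP\oplus\cP$ be the graded $\cP^{S_n}$-module generated by the homogeneous parts $(G_j,G_j^\star)$, $j\geqslant0$. By \eqref{Eq:Pragacz},
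\begin{equation}\label{Eq:inclusion}
\Delta\,\mathcal N\subset\bigoplus_d\mathcal M_d .
\end{equation}

\emph{The rank of $\mathcal N$.} The fraction field $K$ of $\cP$ is Galois over $K^{S_n}$ with group $S_n$. So $f\otimes1\mapsto(f(\ell_\pi))_\pi$ identifies $K\otimes_{K^{S_n}}K$ with a product of $n!$ copies of $K$. Hence the rank of $\mathcal N$ is $2\,n!-\dim_K\mathcal R$, where $\mathcal R$ is the space of vectors $(q_\pi,q^\star_\pi)_{\pi\in S_n}$ over $K$ such that
$$\sum_{\pi\in S_n}\bigl(q_\pi G_j(\ell_\pi)+q_\pi^\star G_j^\star(\ell_\pi)\bigr)=0\qquad\text{for all }j .$$
Take such a vector and clear its denominators. Summing over $j$ gives the same equation for $G$ and $G^\star$. The polynomial $\Delta$ is symmetric, and $\mathcal L$ and $\mathcal L^\star$ are stable under $S_n$. So \eqref{Eq:G} and Proposition \ref{Prop:key}(i) give $q_\pi^\star=0$ for all $\pi$.

We are left with $\sum_\pi q_\pi G(\ell_\pi)=0$. By Proposition \ref{Prop:key}(ii), the restriction of $(q_\pi)$ to each coset $\nu W_s$ is a relation among the functions $\rho_\pi$, $\pi\in W_s$. By Lemma \ref{Lem:rational}, such relations form a space of dimension $(1-c_s)|W_s|$. Therefore $\dim_K\mathcal R\leqslant(1-c_s)\,n!$, and $\mathcal N$ has rank at least $(1+c_s)\,n!$.

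So $\mathcal N$ contains a free graded $\cP^{S_n}$-module of rank $(1+c_s)\,n!$. By \eqref{Eq:Molien}, for each fixed $e$ we have $\dim\cP^{S_n}_{d-e}=N(k,s)/n!+O(k^{2s-2})$. Together with \eqref{Eq:inclusion}, this proves \eqref{Eq:lower}. \qed

\end{document}
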